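\documentclass[preprint]{elsarticle}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}[Prop]{Lemma}
\newtheorem{Thm}[Prop]{Theorem}
\newtheorem{Cor}[Prop]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vr}{v_{\rm ref}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\Step}[1]{\medskip\noindent\underline{\textit{Step #1}:}}

\begin{document}

\begin{frontmatter}
\title{Global dissipation of traffic waves by funnel cruise control}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a ring road of length $L$ with $N$ human drivers and one automated vehicle, whose task is to remove stop-and-go waves. The known stabilization results for this problem are linear or local. We present a controller which solves it globally for nonlinear, heterogeneous and possibly string unstable drivers. It keeps a safety distance at all times, applies a bounded force, and steers the traffic to the fastest safe uniform flow whenever a safe uniform flow exists. The controller measures only its own velocity and gap, and it knows neither the drivers, nor their number, nor the target velocity. For analytic driver models, such as the Bando--follow-the-leader model, any fixed accuracy is reached in time $O(L\log L)$, which is optimal up to the logarithm. The design combines the funnel cruise controller with an adaptation of its favourite velocity along analytic profiles, which we show to pass through a string unstable column with bounded amplification.
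\end{abstract}
\end{frontmatter}

\section{Introduction}\label{Sec:Intr}

Dense traffic on a circular track breaks up into stop-and-go waves even when there is no bottleneck~\cite{Sugi08}. Field experiments have shown that one automated vehicle (AV) among some twenty human drivers can damp these waves~\cite{Ster18}. The ring road with a single AV has since become the standard benchmark for the control of mixed traffic, see the review~\cite{Chou22}.

Most of the theory concerns the linearization at a uniform flow. Stabilizability by one AV, and its limitations, are studied in~\cite{Cui17,Giam21,Zhen20}, and~\cite{Zhen20} identifies the largest attainable velocity. For recent work on heterogeneous drivers see~\cite{Baha26}. The closest nonlinear result is due to Hayat, Piccoli and Truong~\cite{HPT23}. They show for the Bando--follow-the-leader model that one AV stabilizes a given uniform flow locally exponentially, with a rate independent of the number of cars. The domain of attraction and the stabilization time depend on that number. Open columns behind a prescribed leader are analyzed in~\cite{GongKeim23,CaoGong26}.

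These results leave open whether one AV can dissipate a fully developed wave on the ring, while keeping a safe distance, and how long this takes on a long road. There are three obstacles. First, the AV may be forced to brake, and then it passes the wave on. Second, in a string unstable column a perturbation may grow by a fixed factor from car to car, so that a change of the velocity of the AV may return to it amplified exponentially in $N$. Third, the target velocity is unknown and driver models are imprecise, as stressed in~\cite{Haya23}. To the best of our knowledge no global result is available, even for identical drivers with a known model.

In the present work we give such a result, together with a bound on the time which is optimal up to a logarithm. The starting point is the funnel cruise controller of Berger and Rauert~\cite{BergRaue20}, which was designed for one vehicle following a given leader. It applies the minimum of a velocity funnel controller and a distance funnel controller, and this makes it safe without any model. On the ring this construction has two uses. The favourite velocity can be varied freely, since a wrong choice never affects safety. Moreover, while the distance controller is inactive, the AV ignores its predecessor up to a prescribed error, so that the ring is cut open into a column. We adapt the favourite velocity in such a way that the distance controller retires for good after a time of order $L\log L$.

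Several other ingredients are borrowed. A minimum of a safety command and a target command is also used in~\cite{Haya23}. Slowing down in order to absorb a jam is the idea of~\cite{Nish13}, and our update rule resembles those of congestion control~\cite{ChiuJain89}. A gradual increase of the target velocity is a natural remedy in experiments and simulations, cf.~\cite{Ster18,HPT23}, and is an instance of quasi-static deformation~\cite{CoroTrel04}. What is new is the global theorem and the two estimates, uniform in $N$, on which it rests: a column settles in linear time behind a steady leader, and it transmits analytic velocity changes with bounded amplification. For the latter we adapt the weighted norms of the abstract Cauchy--Kovalevskaya theorem~\cite{Nire72,Nish77}, with the index of the car in the role of time.

\subsection{Nomenclature}

\noindent
\begin{tabular}{p{40pt}p{280pt}}
$x_+$ & $=\max\{x,0\}$\\
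$|\cdot|$ & the Euclidean norm on $\R^n$ or $\C^n$, and the induced matrix norm\\
$\cX_0$ & the bounded continuous functions on $\R$, with supremum norm $\|\cdot\|_0$\\
$\cX_\varrho$ & for $\varrho>0$, the bounded holomorphic functions on the strip $\{t\in\C : |{\rm Im}\,t|<\varrho\}$, with supremum norm $\|\cdot\|_\varrho$
\end{tabular}

\smallskip\noindent
Units are fixed once and for all, so that all quantities are pure numbers.

\subsection{Framework and system class}\label{Ssec:Sys}

The road has length $L\ge2$. The AV has index $0$, the human drivers have indices $1,\dots,N$, where $N\ge1$. Vehicle $i\ge1$ follows vehicle $i-1$, and the AV follows vehicle $N$. With gaps $s_i$ and velocities $v_i$ the equations of motion are
\begin{equation}\label{eq:Sys}
\begin{aligned}
\dot s_i&=v_{i-1}-v_i,\qquad \dot v_i=f(s_i,v_i,v_{i-1};\vartheta_i),\qquad i=1,\dots,N,\\
m\dot v_0&=u+d(t,v_0),\qquad s_0=L-(s_1+\dots+s_N).
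\end{aligned}
\end{equation}
Here $u$ is the control force and $m>0$ is the unknown mass. The unknown function $d$ collects slope, drag, friction and disturbances. It is measurable in $t$, locally Lipschitz in $v_0$ uniformly in $t$, and satisfies $|d|\le\bar d$ on $[0,\infty)\times[0,\bar v]$.

The unknown driver types $\vartheta_i$ lie in a compact set $\Theta\subset\R^n$. The function $f=f(s,v,p;\vartheta)$, where $p$ is the velocity of the predecessor, is continuous on $(0,\infty)\times\R^2\times\Theta$ and locally Lipschitz in $(s,v,p)$. We fix constants $\sigma>0$ and $0<\vr<\hat v\le\bar v$, where $\vr$ is a speed limit for the uniform flow. For $v,p\in[0,\bar v]$ and $\vartheta\in\Theta$ we assume the following.
\begin{enumerate}
\item[(A1)] $f$ is strictly decreasing in $v$. For each $c\in(0,\vr]$ there is an equilibrium gap $S(c,\vartheta)>0$ such that $f(s,c,c;\vartheta)$ has the sign of $s-S(c,\vartheta)$.
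\item[(A2)] Near each equilibrium $(S(c,\vartheta),c,c;\vartheta)$, $f$ is the restriction of a $C^1$ function of all its arguments. At the equilibrium, $f_s>0$, $f_v<0$ and $f_v+f_p<0$.
\end{enumerate}
Then $S$ and $\partial_cS=-(f_v+f_p)/f_s>0$ are continuous, and the jam gap $J(\vartheta):=\lim_{c\searrow0}S(c,\vartheta)$ exists. The next assumption says that a slow driver with enough room accelerates.
\begin{enumerate}
\item[(A3)] (a) For each $\eps>0$ there are $c,\alpha>0$ such that $f\ge\alpha$ whenever $s\ge J(\vartheta)+\eps$ and $v\le c$. (b) There are $\hat s,\hat\alpha>0$ such that $f\ge\hat\alpha$ whenever $s\ge\hat s$ and $v\le\hat v$.
\end{enumerate}
The class is called \emph{analytic} if (A2) holds with ``real analytic'' in place of $C^1$. The initial state of a driver is called \emph{admissible} if, for every continuous $p(\cdot)$ with values in $[0,\bar v]$, the solution of $\dot s=p-v$, $\dot v=f(s,v,p;\vartheta)$ remains in $[\sigma,\infty)\times[0,\bar v]$. This expresses that the human drivers take care of their own safety.

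No string stability is assumed. Section~\ref{Sec:Ex} shows that the Bando--follow-the-leader model forms an analytic class in which every state with $s>0$ and $v\in[0,\bar v]$ is admissible for a suitable $\sigma$. We write $S_i(c):=S(c,\vartheta_i)$.

\subsection{Control objective}\label{Ssec:Obj}

The safety distance of the AV is $\lambda_1v_0+\lambda_2$ with given $\lambda_1,\lambda_2>0$. In the uniform flow with velocity $c$, the gap of the AV exceeds this distance by
\[
H(c):=L-\lambda_2-\lambda_1c-\sum_{i=1}^NS_i(c).
\]
The function $H$ is strictly decreasing. Hence a safe uniform flow with positive velocity exists if, and only if, there is $\eta>0$ with
\begin{equation}\label{eq:dens}
L-\lambda_2-\sum_{i=1}^NJ(\vartheta_i)\ge\eta L .
\end{equation}
In this case the fastest one has the velocity $v^*:=\max\{c\in(0,\vr]: H(c)\ge0\}$. We measure the distance from it by
\[
e(t):=|v_0(t)-v^*|+\max_{1\le i\le N}\big(|s_i(t)-S_i(v^*)|+|v_i(t)-v^*|\big).
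\]
We seek a causal controller with bounded $u$ such that
\begin{enumerate}
\item[(O1)] $s_0(t)>\lambda_1v_0(t)+\lambda_2$ and $v_0(t)>0$ for all $t\ge0$,
\item[(O2)] $e(t)\to0$ whenever \eqref{eq:dens} holds, within a time that grows slowly with $L$.
\end{enumerate}
It may use the signals $v_0,s_0$, the numbers $\lambda_1,\lambda_2,\vr,L$ and an upper bound $c_0$ for its own initial velocity. In particular, $N$, $f$, $\vartheta_i$, $v^*$, $m$ and $d$ are not available.

\subsection{Funnel control for relative degree one systems}\label{Ssec:FC}

A funnel controller~\cite{IlchRyan02} confines an error to a prescribed region by means of a feedback which is singular at the boundary. The region may shrink to a point while the input stays bounded~\cite{LeeTren19}. We need a simple variant of this fact. Set $\psi(t):=e^{-t}$ and
\[
z(t,v,a):=\frac{2(a-v)}{\psi(t)a}-1\quad(a>0),\qquad
\beta(z):=\begin{cases}z/(1-z^2),&|z|<1,\\ +\infty,&z\ge1.\end{cases}
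\]
The condition $|z(t,v,a)|<1$ means that $(1-\psi(t))a<v<a$. The function $\beta$ is odd and increasing on $(-1,1)$.

\begin{Lem}\label{Lem:FC}
Let $r:[0,\omega)\to(0,\bar v]$ have Lipschitz constant $\Lambda$. Suppose that $z(t):=z(t,v_0(t),r(t))\in(-1,1)$ and $m\dot v_0=\beta(z)+d(t,v_0)$ on $[0,\omega)$. Then
\[
|\beta(z(t))|\le\max\{|\beta(z(0))|,\ \bar d+m(2\Lambda+\bar v)\},\qquad t\in[0,\omega).
\]
\end{Lem}

\begin{proof}
Differentiating $\frac12\psi r(z+1)=r-v_0$ gives, almost everywhere,
\[
\tfrac12\psi r\dot z=-\tfrac1m\beta(z)-\tfrac1md+\dot r-\tfrac{z+1}2\tfrac{\rm d}{{\rm d}t}(\psi r).
\]
The last three terms together have modulus at most $\bar d/m+2\Lambda+\bar v$. Hence $z\dot z<0$ almost everywhere on the set where $|\beta(z)|>\bar d+m(2\Lambda+\bar v)$.
\end{proof}

\subsection{Organization of the present paper}

Section~\ref{Sec:Des} introduces the two parts of the controller, then states and proves the main result, and closes with a lower bound on the time. In Section~\ref{Sec:Ex} we verify the assumptions for the Bando--follow-the-leader model. Section~\ref{Sec:Concl} lists some remaining questions.

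\section{Funnel cruise control on the ring}\label{Sec:Des}

The controller has an inner part, which secures (O1) for any favourite velocity $w(\cdot)$, and an outer part, which chooses $w(\cdot)$ so as to achieve (O2).

\subsection{Velocity and distance funnel controllers}

The largest velocity which is safe for the current gap is
\[
q(t):=\frac{s_0(t)-\lambda_2}{\lambda_1}.
\]
We place one funnel directly below $w$ and one directly below $q$, with the controllers
\[
u_v(t):=\beta\big(z(t,v_0(t),w(t))\big),\qquad u_d(t):=\beta\big(z(t,v_0(t),q(t))\big).
\]
Following~\cite{BergRaue20} we will apply their minimum. Unlike there, the widths of the funnels are proportional to $w$ and $q$, which prevents the AV from reversing. For $v_0>0$ the map $a\mapsto z(t,v_0,a)$ is increasing, and thus
\begin{equation}\label{eq:min}
\min\{u_v,u_d\}=\beta\big(z(t,v_0,r)\big),\qquad r:=\min\{w,q\}.
\end{equation}
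The velocity controller is therefore in charge whenever the \emph{slack}
\[
h(t):=s_0(t)-\lambda_1w(t)-\lambda_2=\lambda_1\big(q(t)-w(t)\big)
\]
is non-negative.

\subsection{Adaptation of the favourite velocity}

All changes of $w$ follow the profiles
\[
\chi_M(x):=\frac{\int_{-M}^xe^{-\cosh y}\dd y}{\int_{-M}^Me^{-\cosh y}\dd y},\qquad M\ge1 .
\]
These are entire functions which increase from $0$ to $1$ on $[-M,M]$. For $|{\rm Im}\,y|\le1$ we have $|e^{-\cosh y}|\le e^{-\frac12\cosh({\rm Re}\,y)}$. Moreover, $\int_M^\infty e^{-\cosh y}\dd y\le e^{-\cosh M}/\sinh M$. Hence there is an absolute constant $\kappa\ge1$ such that
\begin{equation}\label{eq:chi}
\begin{aligned}
\|\chi_M\|_1\le\kappa,\qquad \|\chi_M'\|_1&\le\kappa,\\
|\chi_M(-x)|=|1-\chi_M(x)|&\le\kappa e^{-\cosh M}\quad\text{for real }x\ge M.
\end{aligned}
\end{equation}

Time is divided into stages $[t_k,t_{k+1}]$, $k\ge1$, where $t_1:=0$ and
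\[
T_k:=kL,\quad M_k:=\log(2T_k),\quad t_{k+1}:=t_k+(2M_k+2)T_k .
\]
Note that $M_k\ge1$ and $\cosh M_k\ge T_k$. In stage $k$ the favourite velocity moves from $c_{k-1}$ to a value $c_k$ and is then held:
\begin{equation}\label{eq:w}
w(t):=\begin{cases}
c_{k-1}+(c_k-c_{k-1})\,\chi_{M_k}\!\big(\tfrac{t-t_k}{T_k}-M_k\big),&t_k\le t\le t_{k+1}-2T_k,\\
c_k,&t_{k+1}-2T_k\le t\le t_{k+1}.
\end{cases}
\end{equation}
Let $b_k:=e^{-\sqrt k}$ and $h_k:=h(t_{k+1})$. We call stage $k$ \emph{successful} if $h(t)\ge b_k$ for all $t\in[t_{k+1}-T_k,t_{k+1}]$.

\subsection{Final control design and its feasibility}

After a successful stage the AV uses up a small part of its slack, and otherwise it halves its favourite velocity. With $c_0\in[\vr,\bar v]$, $c_1:=\vr$ and $w$ as in~\eqref{eq:w}, the controller is
\begin{equation}\label{eq:con}
\boxed{\begin{aligned}
u(t)&=\min\{u_v(t),u_d(t)\},\\
c_{k+1}&=\begin{cases}
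\min\Big\{\vr,\ c_k+\dfrac{h_k-b_k}{L\sqrt k}\Big\},&\text{if stage $k$ is successful},\\[2mm]
c_k/2,&\text{otherwise}.
\end{cases}
\end{aligned}}
\end{equation}
The value $c_{k+1}$ is known at time $t_{k+1}$, so the controller is causal. Solutions are understood in the sense of Carath\'eodory, with $r>0$ and $|z(t,v_0,r)|<1$.

Below, a constant is called \emph{uniform} if it depends only on the class of drivers (that is, on $f,\Theta,\sigma,\vr,\hat v,\bar v$) and on $\lambda_1,\lambda_2,\eta$. Thus it does not depend on $N$, $L$, the types $\vartheta_i$ or the initial state.

\begin{Thm}\label{Thm:main}
Consider a system~\eqref{eq:Sys} with (A1)--(A3), admissible initial states of the drivers, and
\[
0<v_0(0)<c_0,\qquad s_0(0)>\lambda_1v_0(0)+\lambda_2 .
\]
Then the closed-loop system \eqref{eq:Sys},~\eqref{eq:con} has a unique maximal solution, which has the following properties.
\begin{enumerate}
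\item[(i)] It exists on $[0,\infty)$ and satisfies (O1). Furthermore, $|u(t)|\le\max\{|u(0)|,\bar u\}$ for all $t\ge0$, where $\bar u$ depends only on $m,\bar d,\bar v,\lambda_1$.
\item[(ii)] If \eqref{eq:dens} holds, then there is $C>0$ such that for all $t\ge CL\log L$
\[
h(t)>0\qquad\text{and}\qquad e(t)\le C\exp\Big(-\Big(\frac t{CL\log L}\Big)^{1/5}\Big).
\]
\item[(iii)] If the class is analytic, then the constant $C$ in (ii) is uniform.
\item[(iv)] If \eqref{eq:dens} holds and $H(\vr)>0$, then $e(t)=O(e^{-\mu t})$ as $t\to\infty$, with a uniform rate $\mu>0$.
\end{enumerate}
\end{Thm}

\begin{proof}
\Step{1} We show (i). Since $\psi(0)=1$ and $w(0)=c_0$, the initial state lies in the relatively open set on which $s_1,\dots,s_N>0$, $r>0$ and $|z(t,v_0,r)|<1$. On this set $0<v_0<r$, which is (O1), and \eqref{eq:min} holds. In each stage $w$ is a given Lipschitz function with values in $(0,\bar v]$, and the right-hand side of the closed loop is locally Lipschitz in the state. So there is a unique maximal solution, defined stage by stage on some interval $[0,\omega)$.

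Since $v_0\in(0,\bar v)$, admissibility and induction over $i$ give $s_i\in[\sigma,L]$ and $v_i\in[0,\bar v]$ for $i\ge1$. In particular,
\begin{equation}\label{eq:NL}
N\le L/\sigma .
\end{equation}
We have $|\dot w|\le\kappa\bar v$ and $|\dot q|=|v_N-v_0|/\lambda_1\le\bar v/\lambda_1$. Lemma~\ref{Lem:FC} with $\Lambda=\bar v\max\{\kappa,1/\lambda_1\}$ yields the bound on $u$, and it keeps $z(t,v_0,r)$ away from $\pm1$. Furthermore, $\dot q\ge-v_0/\lambda_1\ge-q/\lambda_1$, so $r$ is bounded away from zero on bounded intervals. If $\omega$ were finite, the graph of the solution would lie in a compact subset of the above set, contradicting maximality. This proves (i). We also record that
\begin{equation}\label{eq:track}
v_0(t)<w(t)\ \text{ for all }t,\qquad h(t)\ge0\ \Longrightarrow\ |v_0(t)-w(t)|\le\bar ve^{-t}.
\end{equation}
From now on we assume~\eqref{eq:dens}.

\Step{2} We estimate how far the drivers can fall behind. Let $c,\alpha>0$ and $\hat s_1,\dots,\hat s_N>0$ be such that $f(s,v,p;\vartheta_j)\ge\alpha$ for $s\ge\hat s_j$, $v\in[0,c]$ and $p\in[0,\bar v]$. Introduce positions by $\dot x_0=v_0$ and $x_j=x_{j-1}-s_j$, and set
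\begin{gather*}
D_j:=\hat s_j+\frac{c^2}{2\alpha},\qquad y_j:=x_j-\frac{(c-v_j)_+^2}{2\alpha},\\
Y_i:=\max_{i<j\le N}\big(x_i-y_j-D_{i+1}-\dots-D_j\big)_+\quad(0\le i<N),\qquad Y_N:=0 .
\end{gather*}
From $x_j-c^2/(2\alpha)\le y_j\le x_j$ and $x_{i+1}\le x_i$ we obtain, for $i<j$,
\begin{equation}\label{eq:Y1}
\sum_{l=i+1}^js_l\le Y_i+\sum_{l=i+1}^jD_l,\qquad Y_0\le L,\qquad Y_{i+1}\le Y_i+D_{i+1}.
\end{equation}
We claim that
\begin{equation}\label{eq:Y2}
\dot Y_i\le v_i-c\quad\text{almost everywhere on }\{Y_i>0\}.
\end{equation}
The function $Y_i$ is the maximum of finitely many $C^1$ functions. Hence it is locally Lipschitz, and at a point of differentiability its derivative equals that of each maximizing term. At such a point with $Y_i>0$, let $j$ be the smallest maximizing index. If $j=i+1$, then $x_{j-1}-y_j>D_j$. If $j>i+1$, then comparison with the index $j-1$ gives $x_{j-1}-y_j\ge y_{j-1}-y_j>D_j$. In both cases $s_j>\hat s_j$, and therefore
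\[
\dot y_j=v_j+(c-v_j)_+\dot v_j/\alpha\ge v_j+(c-v_j)_+\ge c .
\]
This proves \eqref{eq:Y2}.

\Step{3} We show that there are uniform constants $\bar c>0$ and $k_0\in\mathbb N$ such that
\begin{equation}\label{eq:slow}
k\ge k_0\ \text{ and }\ c_k\le\bar c\quad\Longrightarrow\quad\text{stage $k$ is successful}.
\end{equation}
Apply (A3)(a) with $\eps=\eta\sigma/8$, and decrease $c$ so that $c^2/(2\alpha)\le\eps$ and $\lambda_1c\le\eta$. Use Step~2 with $\hat s_j=J(\vartheta_j)+\eps$. By~\eqref{eq:NL}, $\sum_jD_j\le\sum_jJ(\vartheta_j)+\eta L/4$. Put $\bar c:=c/2$ and choose $k_0\ge1/\bar c$ with $b_{k_0}\le\eta$.

Let $k\ge k_0$ and $c_k\le\bar c$. On $[t_{k+1}-2T_k,t_{k+1}]$ we have $v_0<\bar c$ by~\eqref{eq:track}. By \eqref{eq:Y1} and \eqref{eq:Y2}, $Y_0$ reaches zero within the time $L/\bar c\le T_k$ and then stays there. On $[t_{k+1}-T_k,t_{k+1}]$ it follows that
\[
h\ge L-\lambda_2-\lambda_1\bar c-\sum_jD_j\ge\eta L/2\ge\eta\ge b_k ,
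\]
which is~\eqref{eq:slow}. Successful stages do not decrease $c_k$. As a consequence, for all $k\ge1$,
\[
c_k\in I:=[c_-,\vr],\qquad c_-:=\min\{2^{-k_0}\vr,\ \bar c/2\},
\]
and $c_-$ is uniform.

\Step{4} We collect local estimates for one driver. All constants in this step are uniform. For $c\in I$ and $\vartheta\in\Theta$, the deviations $\xi=(s-S(c,\vartheta),v-c)$ and $\pi=p-c$ satisfy
\begin{equation}\label{eq:loc}
\dot\xi=A\xi+B\pi+R(\xi,\pi),\qquad A=\begin{pmatrix}0&-1\\f_s&f_v\end{pmatrix},\quad B=\begin{pmatrix}1\\f_p\end{pmatrix},
\end{equation}
where $R$ and its derivative vanish at the origin. By (A2), $A$ is Hurwitz. Since $I\times\Theta$ is compact, there are $G_0\ge1$ and $\mu\in(0,1]$ with $|e^{At}|\le G_0e^{-3\mu t}$ for $t\ge0$ and $|B|\le G_0$. Let $\nu:=(\hat v-\vr)/2$. Again by compactness there is $\delta\in(0,\min\{1,\nu\}]$ such that
\[
|R(\xi,\pi)-R(\tilde\xi,\tilde\pi)|\le\frac\mu{G_0}\big(|\xi-\tilde\xi|+|\pi-\tilde\pi|\big)
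\]
whenever all arguments have modulus at most $\delta$. For an analytic class we choose $\delta$ so that $R$ is holomorphic and this inequality holds for complex arguments as well. Set
\[
G:=G_0(G_0+1),\qquad K:=G/(2\mu)\ge1,\qquad\Gamma:=G+K .
\]
By variation of constants and Gronwall's inequality, two solutions of \eqref{eq:loc} whose states and inputs are bounded by $\delta$ on $[t',t]$ satisfy
\begin{equation}\label{eq:inc}
|\xi(t)-\tilde\xi(t)|\le Ge^{-2\mu(t-t')}|\xi(t')-\tilde\xi(t')|+G\int_{t'}^te^{-2\mu(t-\tau)}|\pi(\tau)-\tilde\pi(\tau)|\dd\tau .
\end{equation}
In particular,
\begin{equation}\label{eq:sup}
\sup_{[t',t]}|\xi-\tilde\xi|\le\Gamma\max\Big\{|\xi(t')-\tilde\xi(t')|,\ \sup_{[t',t]}|\pi-\tilde\pi|\Big\}.
\end{equation}

We also need solutions defined for all times. Let $\varrho=0$ or, for an analytic class, any $\varrho\ge0$. Let $\pi\in\cX_\varrho$ with $\|\pi\|_\varrho\le\delta/K$. The map
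\[
\xi\mapsto\int_0^\infty e^{A\tau}\big(B\pi+R(\xi,\pi)\big)(\cdot-\tau)\dd\tau
\]
has Lipschitz constant $1/3$ in $\xi$ and $2K/3$ in $\pi$. It is therefore a contraction of the closed $\delta$-ball of $\cX_\varrho$. Its fixed point $\Psi\pi$ solves \eqref{eq:loc}, is real on $\R$ if $\pi$ is, and satisfies
\begin{equation}\label{eq:Psi1}
\|\Psi\pi-\Psi\tilde\pi\|_\varrho\le K\|\pi-\tilde\pi\|_\varrho,\qquad\Psi0=0 .
\end{equation}
By uniqueness, $\Psi$ commutes with real shifts and with restriction to narrower strips. Comparing $\pi$ with its real shifts in \eqref{eq:Psi1} gives $\|(\Psi\pi)'\|_\varrho\le K\|\pi'\|_\varrho$ for $\varrho>0$. The first row of \eqref{eq:loc} reads $(\Psi\pi)_1'=\pi-(\Psi\pi)_2$. Hence the velocity component satisfies
\begin{equation}\label{eq:Psi2}
\|(\Psi\pi)_2-\pi\|_\varrho\le K\|\pi'\|_\varrho .
\end{equation}
In the following we write $\xi_i=(s_i-S_i(c),v_i-c)$ and $\pi_i=v_i-c$, where $c$ will be clear from the context. Note that $|\pi_i|\le|\xi_i|$ for $i\ge1$.

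\Step{5} We show that the column settles in linear time. More precisely, there are uniform constants $\eps\in(0,\delta/4]$ and $C_1>0$ with the following property. If $c\in I$ and $|v_0(t)-c|\le\eps e^{-\mu(t-t')}$ on an interval $[t',t'']$, then
\begin{equation}\label{eq:settle}
|\xi_i(t)|\le e^{-\mu(t-t'-C_1L)}\qquad\text{for }t\in[t'+C_1L,t''],\ i=1,\dots,N .
\end{equation}
Put $D:=\hat s+\hat v^2/(2\hat\alpha)$ and $Q:=[\sigma,D]\times[0,\bar v]$. The proof has three parts.

1) There are uniform $\eps,\tau_1>0$ such that a driver who stays in $Q$ during a time interval of length $\tau_1$, with $p\in[0,\bar v]$ and $|p-c|\le\eps$, satisfies $|\xi|\le\delta/(4G)$ at some time of this interval. Suppose not. By compactness of $I\times\Theta$ and the Arzel\`a--Ascoli theorem there is then a solution on $[0,\infty)$ with $p\equiv c$ which stays in $Q$ and satisfies $|\xi|\ge\delta/(4G)$. The usual energy
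\[
W:=\tfrac12(v-c)^2+\int_\sigma^sf(y,c,c;\vartheta)\dd y
\]
is bounded on $Q$, and by (A1)
\[
\dot W=(v-c)\big(f(s,v,c;\vartheta)-f(s,c,c;\vartheta)\big)\le0 ,
\]
with equality only for $v=c$. Both $\dot W$ and $\dot v$ are uniformly continuous. Barbalat's lemma gives first $v\to c$ and then $\dot v\to0$. Hence $f(s,c,c;\vartheta)\to0$, and $s\to S(c,\vartheta)$ by (A1). This is a contradiction.

2) Decrease $\eps$ so that $\eps\le\mu\delta/(4G)$, and put $\tau_2:=\tau_1+\mu^{-1}\log(\delta/\eps)$. Suppose that a driver stays in $Q$ on $[\theta,t'']$ and that $|\pi(t)|\le\eps e^{-\mu(t-\theta)}$ there. We claim that
\[
|\xi(t)|\le\eps e^{-\mu(t-\theta-\tau_2)}\qquad\text{for }t\in[\theta+\tau_2,t''] .
\]
We may assume $t''\ge\theta+\tau_2$. By 1) there is $\theta'\in[\theta,\theta+\tau_1]$ with $|\xi(\theta')|\le\delta/(4G)$. As long as $|\xi|\le\delta$ after $\theta'$, estimate \eqref{eq:inc} with $\tilde\xi=0$, $\tilde\pi=0$ gives
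\[
|\xi(t)|\le\big(\tfrac\delta4+\tfrac{G\eps}\mu\big)e^{-\mu(t-\theta')}\le\tfrac\delta2e^{-\mu(t-\theta')} .
\]
So this bound persists up to $t''$, and the claim follows.

3) Use Step~2 with the data $\hat v,\hat\alpha,\hat s$ from (A3)(b), so that $D_j=D$. Set $\theta_i:=t'+L/\nu+i(\tau_2+D/\nu)$. We show by induction that
\[
Y_i(t)=0\quad\text{and}\quad|\pi_i(t)|\le\eps e^{-\mu(t-\theta_i)}\qquad\text{for }t\in[\theta_i,t''] .
\]
Observe that $|\pi_i|\le\eps$ implies $v_i\le\hat v-\nu$. Thus the case $i=0$ follows from $Y_0\le L$ and \eqref{eq:Y2}. If the claim holds for some $i<N$, then \eqref{eq:Y1} gives $s_{i+1}\le D$ and $Y_{i+1}\le D$ on $[\theta_i,t'']$. By 2), $|\xi_{i+1}(t)|\le\eps e^{-\mu(t-\theta_i-\tau_2)}$ on $[\theta_i+\tau_2,t'']$. By \eqref{eq:Y2}, $Y_{i+1}$ then vanishes on $[\theta_{i+1},t'']$, which completes the induction. In view of \eqref{eq:NL}, the bounds on $\xi_{i+1}$ yield \eqref{eq:settle} with $C_1:=1/\nu+(\tau_2+D/\nu)/\sigma$.

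\Step{6} We study the response of the column to the profile $\chi_M$. Set
\[
K_1:=13\kappa K\ \text{ for an analytic class},\qquad K_1:=\kappa K^N\ \text{ otherwise}.
\]
Let $c\in I$, $M\ge1$, $T\ge K_1N$ and $0\le\Delta\le\delta/(2K_1)$. We show that the column of drivers with the leader deviation $\tilde\pi_0(t):=\Delta\chi_M(t/T-M)$ has a real solution on $\R$ with
\begin{equation}\label{eq:string}
|\tilde\pi_0(t)|\le K_1\Delta,\qquad|\tilde\xi_i(t)|\le K_1\Delta,\qquad t\in\R,\ i=1,\dots,N .
\end{equation}
We define $\tilde\xi_{i+1}:=\Psi\tilde\pi_i$, with $\Psi$ taken for the type $\vartheta_{i+1}$, and $\tilde\pi_{i+1}:=(\tilde\xi_{i+1})_2$. In the non-analytic case, \eqref{eq:chi} and \eqref{eq:Psi1} with $\varrho=0$ show inductively that this is well defined with $\|\tilde\xi_i\|_0\le\kappa K^i\Delta$, and we are done.

In the analytic case we avoid the factor $K$ per car by giving up a fixed part of the strip instead. Let $a:=12K$ and $\varrho_i:=T-ai$, which is positive for $i\le N$. We prove by induction that $\tilde\pi_i\in\cX_{\varrho_i}$ and
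\begin{equation}\label{eq:CK}
\|\tilde\pi_i\|_{\varrho_i}\le2\kappa\Delta,\qquad
\|\tilde\pi_i'\|_\varrho\le\frac{2\kappa\Delta}{\sqrt{T(\varrho_i-\varrho)}}\quad\text{for }0<\varrho<\varrho_i .
\end{equation}
By \eqref{eq:chi} we have $\|\tilde\pi_0\|_T\le\kappa\Delta$ and $\|\tilde\pi_0'\|_T\le\kappa\Delta/T$, which covers $i=0$. Assume \eqref{eq:CK} for all indices $j\le i$, where $i<N$. Since $2\kappa\Delta\le\delta/K$, the function $\tilde\xi_{j+1}\in\cX_{\varrho_j}$ is well defined for $j\le i$, and \eqref{eq:Psi2} gives
\begin{equation}\label{eq:diff}
\|\tilde\pi_{j+1}-\tilde\pi_j\|_\varrho\le\frac{2\kappa K\Delta}{\sqrt{T(\varrho_j-\varrho)}},\qquad0<\varrho<\varrho_j .
\end{equation}
We sum over $j=0,\dots,i$ with $\varrho=\varrho_{i+1}$ and use $i+1\le T/a$ to obtain
\[
\|\tilde\pi_{i+1}-\tilde\pi_0\|_{\varrho_{i+1}}\le\frac{2\kappa K\Delta}{\sqrt{aT}}\sum_{l=1}^{i+1}\frac1{\sqrt l}\le\frac{4\kappa K\Delta}a\le\kappa\Delta .
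\]
This is the first bound in \eqref{eq:CK} for $i+1$. Now let $0<\varrho<\varrho_{i+1}$ and $\zeta:=\varrho_{i+1}-\varrho$. Apply \eqref{eq:diff} on the strip of half-width $(\varrho+\varrho_j)/2$, and then Cauchy's estimate with radius $(\varrho_j-\varrho)/2$. This yields
\[
\|\tilde\pi_{j+1}'-\tilde\pi_j'\|_\varrho\le2^{5/2}\kappa K\Delta\,T^{-1/2}(\varrho_j-\varrho)^{-3/2}.
\]
Here $\varrho_j-\varrho=\zeta+a(i+1-j)$, and $\sum_{l\ge1}(\zeta+al)^{-3/2}\le2/(a\sqrt\zeta)$. Since $\zeta\le T$ and $2^{7/2}<12$, we arrive at
\[
\|\tilde\pi_{i+1}'\|_\varrho\le\frac{\kappa\Delta}T+\frac{2^{7/2}K}a\,\frac{\kappa\Delta}{\sqrt{T\zeta}}\le\frac{2\kappa\Delta}{\sqrt{T\zeta}} .
\]
This completes the induction. By \eqref{eq:Psi1} we have $|\tilde\xi_i|\le2\kappa K\Delta$ on $\R$, which proves \eqref{eq:string}.

\Step{7} We show that success is inherited by the next stage, provided $k$ is large. Let $E_k:=e^{-\mu T_k/2}$. Choose $k_1\ge k_0$ such that, for all $k\ge k_1$,
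\begin{gather}
k\ge C_1,\qquad\bar ve^{-k}\le\eps,\qquad T_k\ge K_1N,\qquad K_1/\sqrt k\le\delta/2,\label{eq:k1}\\
(1+\kappa+\bar v)\,\Gamma^{2N}e^{\mu C_1L}E_k\le1,\qquad E_k<\delta/2,\label{eq:k2}\\
NK_1+\lambda_1\le L\sqrt k,\qquad2NE_k\le b_k-b_{k+1}.\label{eq:k3}
\end{gather}
This is possible because $T_k=kL$, $L\ge2$ and $N\le L/\sigma$. For the last condition note that
\[
NE_k\le\frac4{\mu\sigma}e^{-\mu k/2},\qquad b_k-b_{k+1}\ge\frac{b_{k+1}}{2\sqrt{k+1}} .
\]
The number $k_1$ depends only on uniform constants and on $K_1$. In particular, it is uniform for an analytic class.

Let stage $k\ge k_1$ be successful. We take deviations with respect to $c:=c_k$, and put $\Delta:=c_{k+1}-c_k$. Since $b_k\le h_k\le L$,
\begin{equation}\label{eq:Delta}
0\le\Delta\le\frac{h_k-b_k}{L\sqrt k}\le\frac1{\sqrt k}.
\end{equation}
On $[t_{k+1}-T_k,t_{k+1}]$ we have $h>0$, $w=c$ and $t\ge k$. By \eqref{eq:track} and \eqref{eq:k1}, Step~5 applies on this interval, and with \eqref{eq:k2} it gives
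\begin{equation}\label{eq:calm}
|\xi_i(t_{k+1})|\le e^{\mu C_1L}E_k^2\le E_k,\qquad i=1,\dots,N .
\end{equation}

Take the solution $\tilde\xi_i$ from Step~6 for $T=T_{k+1}$ and $M=M_{k+1}$, shifted in time by $t_{k+1}$. Recall that $\cosh M_{k+1}\ge T_k$ and $e^{-T_k}\le E_k^2$. Thus \eqref{eq:chi} and \eqref{eq:w} show that
\[
|\tilde\pi_0|\le\kappa E_k^2\ \text{ on }(-\infty,t_{k+1}],\qquad|w-c-\tilde\pi_0|\le\kappa E_k^2\ \text{ on }[t_{k+1},t_{k+2}].
\]
We compare $\tilde\xi_i$ with the zero solution in \eqref{eq:inc} and let $t'\to-\infty$. By induction over $i$ this yields $|\tilde\xi_i(t_{k+1})|\le\Gamma^N\kappa E_k^2$.

Let $[t_{k+1},t^*]$ be the largest interval of this form in stage $k+1$ on which $h\ge0$ and $|\xi_i|\le\delta$ for all $i$. On it, \eqref{eq:track} and $t\ge T_k$ give
\[
|\pi_0|\le\Delta+\eps\le\delta,\qquad|\pi_0-\tilde\pi_0|\le(\kappa+\bar v)E_k^2 .
\]
Applying \eqref{eq:sup} to the drivers one after the other, and using \eqref{eq:calm} and \eqref{eq:k2}, we find
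\[
|\xi_i-\tilde\xi_i|\le\Gamma^N\max\big\{e^{\mu C_1L}+\kappa\Gamma^N,\ \kappa+\bar v\big\}E_k^2\le E_k .
\]
Together with \eqref{eq:string} it follows that, on $[t_{k+1},t^*]$,
\begin{equation}\label{eq:stage}
|\xi_i|\le K_1\Delta+E_k<\delta .
\end{equation}
By \eqref{eq:calm}, \eqref{eq:stage}, \eqref{eq:Delta} and \eqref{eq:k3}, the slack satisfies
\begin{align*}
h(t)&=h_k-\sum_{i=1}^N\big(s_i(t)-s_i(t_{k+1})\big)-\lambda_1\big(w(t)-c\big)\\
&\ge h_k-(NK_1+\lambda_1)\Delta-2NE_k\ \ge\ b_k-2NE_k\ \ge\ b_{k+1}>0 .
\end{align*}
The inequalities defining $t^*$ are thus strict, and continuity forces $t^*=t_{k+2}$. Hence stage $k+1$ is successful, and $h>0$ and \eqref{eq:stage} hold throughout this stage.

Choose $n_0\in\mathbb N$ with $2^{-n_0}\vr\le\bar c$. Each unsuccessful stage halves $c_k$. By \eqref{eq:slow}, one of the stages $k_1,\dots,k_1+n_0$ is therefore successful. We conclude that all stages $k\ge k_2:=k_1+n_0$ are successful.

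\Step{8} We show (ii) and (iii). Let $k\ge k_2$. By \eqref{eq:calm} and \eqref{eq:k3},
\begin{equation}\label{eq:hH}
|h_k-H(c_k)|\le NE_k\le b_k/2 .
\end{equation}
Hence $H(c_k)>0$, and so $g_k:=v^*-c_k\ge0$.

There is a uniform $\gamma\in(0,\mu]$ such that $H(c)\ge\gamma L(v^*-c)$ for all $c\in[c_-,v^*]$. To see this, let $C_2:=\lambda_2+\lambda_1\vr+\max_\Theta S(\vr,\cdot)$. If $L\ge2C_2N$, then $H(c)\ge L/2\ge L(v^*-c)/(2\vr)$. Otherwise $N>L/(2C_2)$, and
\[
H(c)\ge H(c)-H(v^*)\ge N(v^*-c)\min_{I\times\Theta}\partial_cS .
\]

If $c_{k+1}=\vr$, then $g_{k+1}=0$. If not, then $g_{k+1}=g_k-(h_k-b_k)/(L\sqrt k)$, where $h_k-b_k\ge\gamma Lg_k-2b_k$ by \eqref{eq:hH}. In both cases, as $L\ge2$,
\[
g_{k+1}\le\Big(1-\frac\gamma{\sqrt k}\Big)g_k+\frac{e^{-\gamma\sqrt k}}{\sqrt k}.
\]
Since $e^{-\gamma\sqrt{k+1}}\ge\big(1-\frac\gamma{2\sqrt k}\big)e^{-\gamma\sqrt k}$, induction gives
\[
g_k\le C_3e^{-\gamma\sqrt k},\qquad C_3:=\max\big\{2/\gamma,\ \vr e^{\gamma\sqrt{k_2}}\big\}.
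\]
In stage $k+1$ we have $\Delta\le g_k$ and $E_k\le e^{-\mu k}$. From \eqref{eq:stage}, \eqref{eq:track} and the Lipschitz continuity of $S$ on $I$ we obtain
\[
e(t)\le C_4e^{-\gamma\sqrt k},\qquad t\in[t_{k+1},t_{k+2}],\ k\ge k_2,
\]
where $C_4$ depends only on uniform constants and on $K_1$. Finally,
\[
t_{k+2}=\sum_{j=1}^{k+1}\big(2\log(2jL)+2\big)jL\le C_5k^{5/2}L\log L
\]
with an absolute constant $C_5$. So $t_{k_2+1}\le C_5k_2^{5/2}L\log L$, and $\sqrt k\ge(t/(C_5L\log L))^{1/5}$ for $t\le t_{k+2}$. This proves (ii). For an analytic class $K_1$ is uniform, which proves (iii).

\Step{9} We show (iv). If $H(\vr)>0$, then $v^*=\vr$, and \eqref{eq:hH} gives $h_k-b_k\ge H(\vr)/2$ for all large $k$. Since $\sum_kk^{-1/2}$ diverges, $c_k=\vr$ for all large $k$. From then on $w\equiv\vr$ and $h>0$. The assertion now follows from \eqref{eq:track} and Step~5, with the uniform rate $\mu$ from Step~4.
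\end{proof}

For an analytic class, Theorem~\ref{Thm:main} shows that an accuracy $\eps\le1/2$ is reached, and never lost again, after a time $O\big(L\log L\cdot\log^5(1/\eps)\big)$. The factor $L$ cannot be avoided, even with full knowledge of the model and of the state.

\begin{Prop}\label{Prop:low}
Let the drivers start in an admissible uniform flow with velocity $c\in(0,v^*)$, and let the AV move in any way with continuous velocity $v_0\in[0,\bar v]$. Then $e(t)\le\eps$ implies
\[
t\ge\frac N{\bar v}\Big((v^*-c)\min_{[c,\vr]\times\Theta}\partial_cS-\eps\Big).
\]
\end{Prop}

\begin{proof}
The sum $s_1+\dots+s_N$ must grow by at least $\sum_i\big(S_i(v^*)-S_i(c)-\eps\big)$, and its derivative is $v_0-v_N\le\bar v$.
\end{proof}

For identical drivers at a fixed density $N/L$ below the jam density, $v^*$ stays away from zero as $L\to\infty$. For small fixed $c$ and $\eps$ the lower bound is then proportional to $L$.

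We stress what Theorem~\ref{Thm:main} does not provide. It gives global convergence, but not Lyapunov stability, because the controller begins by testing the velocity $\vr$. The force is bounded independently of the size of the ring, but the bound cannot be prescribed. The funnels shrink exponentially, which presupposes exact measurements, and the human drivers are free of noise and delay. The constants have not been optimized and may be large.

\section{Example}\label{Sec:Ex}

We consider the Bando--follow-the-leader model, cf.~\cite{Band95,HPT23,GongKeim23}, with the optimal velocity function extended by zero below the jam gap:
\begin{equation}\label{eq:BFTL}
\begin{aligned}
f(s,v,p;\vartheta)&=a_1\big(V(s)-v\big)+a_2\frac{p-v}{s^2},\\
V(s)&=V_{\max}\Big(\frac{\tanh\big((s-J)/\ell-2\big)+\tanh2}{1+\tanh2}\Big)_+ .
\end{aligned}
\end{equation}
The type $\vartheta=(a_1,a_2,V_{\max},J,\ell)$ ranges over an arbitrary compact set $\Theta\subset(0,\infty)^5$ with $\vr<\min_\Theta V_{\max}$. We choose $\hat v\in(\vr,\min_\Theta V_{\max})$ and any $\bar v\ge\max\{c_0,\max_\Theta V_{\max}\}$. A driver is string unstable at the gap $s$ if $a_1+2a_2/s^2<2V'(s)$, cf.~\cite{Cui17,Zhen20}. This may hold for all drivers.

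\textbf{Structural assumptions}: The function $f$ is strictly decreasing in $v$, and $f(s,c,c;\vartheta)=a_1(V(s)-c)$. Hence (A1) holds with $S(c,\vartheta)=V^{-1}(c)>J$, and the jam gap is $J$. The function $f$ is analytic for $s>J$. At an equilibrium we have $f_s=a_1V'>0$, $f_v<0$ and $f_v+f_p=-a_1<0$, which is (A2). For $s\ge s'$, $0\le v\le c$ and $p\ge0$ we have
\[
f\ge a_1\big(V(s')-c\big)-a_2c/(s')^2 .
\]
By compactness of $\Theta$, the choice $s'=J+\eps$ with small $c$ gives (A3)(a), and the choice $c=\hat v$ with large $s'$ gives (A3)(b).

\textbf{Admissibility}: Let $s(0)\ge s_{\min}>0$, $v(0)\in[0,\bar v]$ and $p(\cdot)\in[0,\bar v]$. The equation for $v$ reads
\[
\dot v=-\big(a_1+a_2/s^2\big)(v-v_\circ),
\]
where $v_\circ$ is a convex combination of $V(s)$ and $p$. Hence $v$ stays in $[0,\bar v]$. The quantity $Z:=v+a_2/s$ satisfies $\dot Z=a_1(V(s)-v)$ and
\[
Z(0)\le\bar Z:=\bar v+a_2/\min\{J,s_{\min}\}.
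\]
Whenever $Z>\bar Z$ we have $s<J$, and so $\dot Z=-a_1v\le0$. Therefore $Z\le\bar Z$, and $s\ge\sigma:=\min_\Theta a_2/\bar Z>0$ for all times.

Theorem~\ref{Thm:main} now takes the following form.

\begin{Cor}
Consider any number of drivers \eqref{eq:BFTL} with arbitrary types in $\Theta$, arbitrary initial gaps $s_i(0)\ge s_{\min}>0$ and arbitrary initial velocities in $[0,\bar v]$. Suppose that \eqref{eq:dens} holds and that the AV starts at a safe distance with $0<v_0(0)<c_0$. Then the controller \eqref{eq:con} achieves (O1) with bounded force. Moreover, for $\eps\in(0,1/2]$,
\[
e(t)\le\eps\qquad\text{for all }t\ge C\,L\log L\cdot\log^5(1/\eps),
\]
where $C$ depends only on $\Theta,s_{\min},\vr,\bar v,\lambda_1,\lambda_2$ and $\eta$.
\end{Cor}

\section{Conclusion}\label{Sec:Concl}

We have shown that one automated vehicle can dissipate arbitrary traffic waves on a ring road, safely and without a model of the drivers. Within the class considered, the only condition on the density is the necessary one that a safe uniform flow exists. The minimum of two funnel controllers provides safety, and an adaptation of the favourite velocity leads the traffic to the fastest safe uniform flow. For analytic drivers the time required is linear in the length of the road, up to a logarithm.

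The logarithm comes from the tails of the profile $\chi_M$, and we do not know whether it can be removed. For drivers that are merely $C^1$, our constant grows exponentially with $N$, and it is open whether this is unavoidable. Further topics are reaction delays, prescribed bounds on the force, and the accuracy that remains attainable when the drivers are subject to noise.

\begin{thebibliography}{99}

\bibitem{Baha26} M.~Bahavarnia, A.~F. Taha, Stabilizing traffic flow via autonomous vehicles: a less conservative approach, arXiv:2609.08218, 2026.

\bibitem{Band95} M.~Bando, K.~Hasebe, A.~Nakayama, A.~Shibata, Y.~Sugiyama, Dynamical model of traffic congestion and numerical simulation, Phys. Rev. E 51 (1995).

\bibitem{BergRaue20} T.~Berger, A.-L. Rauert, Funnel cruise control, Automatica 119 (2020); arXiv:1907.04120.

\bibitem{CaoGong26} F.~Cao, X.~Gong, A.~Keimer, Analysis of the long-term behavior of the ``Bando--follow-the-leader'' car-following model, arXiv:2603.00300, 2026.

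\bibitem{ChiuJain89} D.-M. Chiu, R.~Jain, Analysis of the increase and decrease algorithms for congestion avoidance in computer networks, Comput. Netw. ISDN Syst. 17 (1989).

\bibitem{Chou22} F.-C. Chou, A.~R. Bagabaldo, A.~M. Bayen, The lord of the ring road: a review and evaluation of autonomous control policies for traffic in a ring road, ACM Trans. Cyber-Phys. Syst. 6 (2022).

\bibitem{CoroTrel04} J.-M. Coron, E.~Tr\'elat, Global steady-state controllability of one-dimensional semilinear heat equations, SIAM J. Control Optim. 43 (2004).

\bibitem{Cui17} S.~Cui, B.~Seibold, R.~Stern, D.~B. Work, Stabilizing traffic flow via a single autonomous vehicle: possibilities and limitations, in: IEEE Intelligent Vehicles Symposium, 2017.

\bibitem{Giam21} V.~Giammarino, S.~Baldi, P.~Frasca, M.~L. Delle Monache, Traffic flow on a ring with a single autonomous vehicle: an interconnected stability perspective, IEEE Trans. Intell. Transp. Syst. 22 (2021).

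\bibitem{GongKeim23} X.~Gong, A.~Keimer, On the well-posedness of the ``Bando-follow the leader'' car following model and a time-delayed version, Netw. Heterog. Media 18 (2023).

\bibitem{Haya23} A.~Hayat et al., Traffic smoothing using explicit local controllers, arXiv:2310.18151, 2023.

\bibitem{HPT23} A.~Hayat, B.~Piccoli, S.~Truong, Dissipation of traffic jams using a single autonomous vehicle on a ring road, SIAM J. Appl. Math. 83 (2023).

\bibitem{IlchRyan02} A.~Ilchmann, E.~P. Ryan, C.~J. Sangwin, Tracking with prescribed transient behaviour, ESAIM Control Optim. Calc. Var. 7 (2002).

\bibitem{LeeTren19} J.~G. Lee, S.~Trenn, Asymptotic tracking via funnel control, in: Proc. 58th IEEE Conf. Decision and Control, 2019.

\bibitem{Nire72} L.~Nirenberg, An abstract form of the nonlinear Cauchy--Kowalewski theorem, J. Differential Geom. 6 (1972).

\bibitem{Nish13} R.~Nishi, A.~Tomoeda, K.~Shimura, K.~Nishinari, Theory of jam-absorption driving, Transp. Res. Part B 50 (2013).

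\bibitem{Nish77} T.~Nishida, A note on a theorem of Nirenberg, J. Differential Geom. 12 (1977).

\bibitem{Ster18} R.~E. Stern et al., Dissipation of stop-and-go waves via control of autonomous vehicles: field experiments, Transp. Res. Part C 89 (2018).

\bibitem{Sugi08} Y.~Sugiyama et al., Traffic jams without bottlenecks: experimental evidence for the physical mechanism of the formation of a jam, New J. Phys. 10 (2008).

\bibitem{Zhen20} Y.~Zheng, J.~Wang, K.~Li, Smoothing traffic flow via control of autonomous vehicles, IEEE Internet Things J. 7 (2020); arXiv:1812.09544.

\end{thebibliography}

\end{document}
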